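\documentclass[11pt, a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{natbib}
\usepackage[left = 2.5cm, right = 2.5cm, top = 2.5cm, bottom = 3cm]{geometry}

\def\vol{\mathop{\rm vol}}
\def\pr{\mathop{\rm pr}\nolimits}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Jeffreys-prior penalty and finiteness in exponential families: \\ the power one half is critical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Jeffreys-prior penalization is shown to give an almost surely finite
  estimate in every exponential family with a bounded sufficient
  statistic. There is no condition on the sample size, the dimension
  or the base measure, and the likelihood may be unbounded. No weaker
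  penalty has this property: multiplying the likelihood by a
  continuous non-decreasing function $\phi$ of the determinant of the
  information guarantees finiteness in all such families if and only
  if $\phi(t) = O(t^{1/2})$ as $t \to 0$. The power that removes
  first-order bias is therefore also the exact threshold for
  existence. The same threshold governs logistic regression with rare
  events. When non-events accumulate and the expected number of events
  stays bounded, the penalized slopes are bounded in probability for
  every bounded covariate distribution if and only if the power is at
  least one half. The finiteness result extends to incomplete data,
  and to unbounded statistics under an upper bound on moments. In
  finite mixtures, including normal and von Mises--Fisher mixtures,
  the penalty removes the degeneracy of the likelihood, and the global
  maximizer has squared Hellinger error of order $n^{-1}\log n$.
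  \\ \noindent Keywords: \textit{bias reduction}; \textit{data
    separation}; \textit{finite mixture}; \textit{infinite estimate};
  \textit{penalized likelihood}; \textit{rare events};
  \textit{unbounded likelihood}
\end{abstract}

\section{Introduction}

Let $S_1, \ldots, S_n$ be independent observations, with average
$\bar S$, from the natural exponential family
\begin{equation}
  \label{family}
  P_\theta(ds) = \exp\{\theta^\top s - A(\theta)\}\, \nu(ds) \, , \qquad
  A(\theta) = \log \int e^{\theta^\top s}\, \nu(ds) \, ,
\end{equation}
where $\nu$ is a probability measure on $\R^d$. The likelihood is
$L(\theta) = \exp[n\{\theta^\top \bar S - A(\theta)\}]$, and the
information per observation is $I(\theta) = \nabla^2 A(\theta)$. A
generalized linear model with canonical link and known dispersion is
covered by taking $n = 1$ and letting $S_1$ be its sufficient
statistic. The maximum likelihood estimate fails to exist when
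$\bar S$ lies on the boundary of the convex support of $\nu$
\citep[Chapter~9]{bn}. In logistic regression this is data separation
\citep{aa}.

\citet{firth} proved that the leading term in the asymptotic bias of
the maximum likelihood estimator is removed by maximizing
\begin{equation}
  \label{pen}
  l^\dagger(\theta; a) = \log L(\theta) + a \log |I(\theta)|
\end{equation}
with $a = 1/2$, that is, by using the Jeffreys prior as a penalty.
\citet{hs} recommended this estimator as a remedy for separation.
\citet{kf} showed that it is finite in every logistic regression with
a model matrix of full rank, and \citet{ot} supplied the uniformity
needed to complete the argument. The argument has two ingredients: the
likelihood is bounded, and the penalty tends to $-\infty$ as $\theta$
diverges. It works equally well for every $a > 0$, and so it says
nothing about how $a$ should be chosen. \citet{kf} list that choice as
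an open problem. For rare events, \citet{elgmati} propose $a$ near
$0.1$; see also \citet{puhr}.

The first ingredient is special to discrete data. In directional
models, in log-linear models for densities and in finite mixtures the
likelihood can tend to infinity, and the penalty has to fall quickly
enough to compensate. To our knowledge there has been no general
result on when it does so. Example~\ref{season} shows that the
question arises within logistic regression too.

\begin{example}
  \label{season}
  Consider a logistic regression with an intercept and a seasonal term
  $\gamma^\top z$, where $z = (\cos 2\pi t, \sin 2\pi t)^\top$ and the
  times $t$ are uniformly distributed on $(0, 1)$. Suppose that there
  is one event, with covariate $z_*$, and let the number of non-events
  grow. After the intercept is profiled out, the penalized
  log-likelihood converges, up to an additive constant, to
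  (\ref{pen}) for a single observation $z_*$ from a von Mises
  distribution; see Section~\ref{rare}. At $\gamma = R z_*$, with $R$
  large, the likelihood of that observation is of order $R^{1/2}$ and
  the determinant of the information is of order $R^{-3}$. The limit
  is therefore $(1/2 - 3a)\log R + O(1)$. With $a = 0.1$ the estimate
  of $\gamma$ is finite for each sample size, but it diverges as
  non-events are added. With $a = 1/2$ it stays bounded.
\end{example}

This paper determines exactly which penalties based on $|I(\theta)|$
guarantee finiteness. Section~\ref{general} shows that the Jeffreys
penalty does so in every family with bounded support, and that any
penalty that is weaker by an unbounded factor fails in some
three-dimensional family. The proof compares the penalized likelihood
with the volume of a set of mean-value parameters, and makes no use of
asymptotic expansions. Section~\ref{rare} shows that $a \ge 1/2$ is
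also necessary and sufficient for stability in rare-event logistic
regression. Section~\ref{incomplete} treats incomplete data and finite
mixtures, whose likelihood can be unbounded at every sample size.

\section{Exponential families}
\label{general}

\subsection{Preamble}

Throughout, $\nu$ is not concentrated on a hyperplane, and the family
is regular, meaning that $\Theta = \{\theta : A(\theta) < \infty\}$ is
open. Let $K$ be the closed convex hull of the support of $\nu$. Then
the mean-value map $\nabla A$ is a diffeomorphism from $\Theta$ onto
the interior of $K$ \citep[Theorem~9.2]{bn}. We write $\theta(m)$ for
its inverse. All members of the family have the same null sets, so the
phrase `almost surely' is unambiguous. For $M > 0$ let
\[
  \Theta_M = \{\theta \in \Theta : E_\theta \|S_1\|^3 \le M^3\} \, .
\]
If $K$ is bounded then $\Theta_M = \Theta = \R^d$ for large $M$. In
general, $\Theta_M$ limits how far a distribution can spread, but
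allows it to become arbitrarily concentrated.

\subsection{Finiteness}

\begin{theorem}
  \label{main}
  Let $\phi: (0, \infty) \to (0, \infty)$ be continuous and
  non-decreasing, and consider the penalized likelihood
  $L(\theta)\, \phi(|I(\theta)|)$.
  \begin{itemize}
  \item[i)] Suppose that $\phi(t) = O(t^{1/2})$ as $t \to 0$. Then for
    every family and every $n \ge 1$, almost surely, the maximizers of
    the penalized likelihood over each non-empty $\Theta_M$ form a
    non-empty compact set. In particular, this holds for the
    maximizers over $\R^d$ whenever $K$ is bounded.
  \item[ii)] Suppose that
    $\limsup_{t \to 0} \phi(t)/t^{1/2} = \infty$. Then there is a
    family with $d = 3$ and bounded $K$ in which, for $n = 1$, the
    penalized likelihood is unbounded with $\nu$-probability above
    $0.95$. There is also a family with $d = 4$ and bounded $K$ in
    which, for every $n \ge 1$, it is unbounded with positive
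    probability.
  \end{itemize}
\end{theorem}

\begin{corollary}
  \label{power}
  The function $l^\dagger(\theta; a)$ has a finite maximizer almost
  surely, in every family with bounded $K$, if and only if
  $a \ge 1/2$. The two families in Theorem~\ref{main}\,ii) can be
  chosen so that they are counterexamples for all $a < 1/2$ at once.
\end{corollary}

All proofs are in the Supplementary Material at the end of the paper.

The bias-reducing power $a = 1/2$ is thus on the safe side of the
threshold, with not even an iterated logarithm to spare. Part i)
allows $d$ to be far larger than $n$, and it allows $\bar S$ to lie on
the boundary of $K$ with probability one.

Neither qualification in part i) can be dropped. If $\nu$ has density
$2s$ on $(0, 1)$, then at the null event $\bar S = 0$ the function
$l^\dagger(\theta; 1/2)$ is unbounded. For the normal distribution
with unknown mean and variance $\sigma^2$, the Jeffreys penalty is
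$3\log\sigma$ plus a constant. For $n \le 3$ the supremum is then
approached only as $\sigma \to \infty$. Theorem~\ref{main} says that
such an explosion of moments is, almost surely, the only way in which
the reduced-bias estimate can fail to exist.

\subsection{Penalized likelihood and volume}

The next theorem explains where the power $1/2$ comes from. Write
$L(\theta; s)$ for the likelihood when $\bar S = s$. Let $\bar S'$ be
the average of a fresh sample of size $n$ from $P_\theta$, and define
\begin{equation}
  \label{body}
  G(\theta, s) = \left\{ s + E_\theta[\xi (\bar S' - s)] \; : \; \xi \ge 0, \ E_\theta(\xi^2) \le 1/4 \right\} \, ,
\end{equation}
where $\xi$ ranges over functions of $\bar S'$. Let $\omega_d$ be the
volume of the unit ball in $\R^d$, and let $C_d = e\, 8^d/\omega_d$.

\begin{theorem}
  \label{volume}
  For every $\theta \in \Theta$ and $s \in K$, the set
  $G = G(\theta, s)$ is a convex subset of $K$ with
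  $\vol(G) \ge 8^{-d} \omega_d\, n^{-d/2} |I(\theta)|^{1/2}$, and
  $L\{\theta(m); s\} \ge L(\theta; s)/e$ for every $m$ in the interior
  of $G$. Hence
  \begin{equation}
    \label{key}
    L(\theta; s)\, |I(\theta)|^{1/2} \le C_d\, n^{d/2} \int_G L\{\theta(m); s\}\, dm \, .
  \end{equation}
\end{theorem}

So a large value of the Jeffreys-penalized likelihood forces a large
marginal likelihood under the uniform prior on the mean. When $K$ is
bounded that prior is proper, and large values are improbable.

This is in the spirit of minimum message length estimation. The
reduced-bias estimator is the estimator of \citet{wf} for a uniform
prior on the mean, and integrating (\ref{key}) gives a continuous
analogue of the Kraft inequality used by \citet{bc}. The derivation of
\citet{wf} rests on a quadratic approximation to the log-likelihood,
which fails in the situations of interest here. Our proof uses instead
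the gradient-image argument behind Alexandrov's estimate
\citep[Chapter~1]{gut}, applied to a one-sided centroid body
\citep{haberl}. The use of $\nabla A$ to convert determinants of
covariance matrices into volumes is familiar from \citet{klartag}.

\begin{corollary}
  \label{region}
  Suppose that $K$ is bounded, and let
  $V = C_d\, n^{d/2} \vol(K)$. For every $\theta_0$,
  \[
    E_{\theta_0} \left\{ \sup_\theta L(\theta)\, |I(\theta)|^{1/2} / L(\theta_0) \right\} \le V \, .
  \]
  Hence, if $\tilde\theta$ is the reduced-bias estimate, the convex
  set
  $\{\theta : \log L(\theta) \ge l^\dagger(\tilde\theta; 1/2) -
  \log(V/\alpha)\}$ has coverage at least $1 - \alpha$ at every
  parameter value.
\end{corollary}

\citet[\S~2.2]{kf} point out that in logistic regression, Wald
intervals and profile penalized likelihood intervals fail to cover
sufficiently large parameters. The region in Corollary~\ref{region}
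has no such defect, and under separation it is unbounded, as it should
be. Like the mixture-based regions of \citet{robbins}, it is
conservative.

\section{Logistic regression with rare events}
\label{rare}

\subsection{Preamble}

Let $z_1, \ldots, z_n$ be independent draws from a distribution $F$ on
$\R^q$ that has bounded support and is not concentrated on a
hyperplane. Put $x_i = (1, z_i^\top)^\top$ and $p = q + 1$. Given the
covariates, the binary responses $y_1, \ldots, y_n$ are independent,
and the log-odds of an event for the $i$th observation are
\begin{equation}
  \label{raremodel}
  b - \log n + \gamma^\top z_i \, .
\end{equation}
The true value $\beta_0 = (b_0, \gamma_0)$ of $\beta = (b, \gamma)$ is
fixed, so the number $N$ of events has a Poisson limit. Related limits
for maximum likelihood are studied by \citet{owen} and \citet{ws}.

Let $\tilde\beta = (\tilde b, \tilde\gamma)$ be any maximizer of the
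log-likelihood plus $a \log|X^\top W(\beta) X|$. Here $X$ has rows
$x_i$, and $W(\beta)$ is diagonal with entries $\pi_i(1 - \pi_i)$,
where $\pi_i$ is the probability of an event. A maximizer exists for
every $a > 0$ once $X$ has full rank \citep{kf, ot}.

Let $A$ and $I$ refer to the family (\ref{family}) with $\nu = F$, and
put $\Lambda = \exp\{b + A(\gamma)\}$. By the uniform law of large
numbers, almost surely,
$\sum_i \log(1 + n^{-1} e^{b + \gamma^\top z_i}) \to \Lambda$ and
$|X^\top W(\beta) X| \to \Lambda^p |I(\gamma)|$, uniformly on compact
sets of $\beta$. For bounded $N$, the penalized log-likelihood plus
$N \log n$ is therefore
\begin{equation}
  \label{limit}
  (N + ap) \log\Lambda - \Lambda + \sum_{i : y_i = 1} \{\gamma^\top z_i - A(\gamma)\} + a \log|I(\gamma)| + o(1) \, ,
\end{equation}
uniformly on compact sets. The terms in $\gamma$ are (\ref{pen}) for
the covariates of the events. Convergence on compact sets does not
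prevent $\tilde\beta$ from escaping to infinity, and whether it does
so depends on $a$.

\subsection{Finiteness}

\begin{theorem}
  \label{rarethm}
  Consider model (\ref{raremodel}) as $n \to \infty$.
  \begin{itemize}
  \item[i)] If $a \ge 1/2$, then $\tilde\beta = O_p(1)$ for every $q$,
    every $F$ and every $\beta_0$.
  \item[ii)] There is an $F$ with $q = 3$ such that, when
    $\gamma_0 = 0$, for every $a \in (0, 1/2)$ and every $R > 0$,
    \[
      \liminf_{n \to \infty} \pr(\|\tilde\gamma\| > R) \ge 0.95\, \lambda e^{-\lambda} \, , \qquad \lambda = e^{b_0} \, .
    \]
  \end{itemize}
\end{theorem}

Theorem~\ref{rarethm} gives a definite constraint on the choice of
$a$. Powers below $1/2$ shrink less, and they can predict better for
particular covariate distributions. They do not, however, protect
against separation uniformly in the number of non-events. The smallest
power that does so for all bounded covariates is the one that reduces
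bias.

\section{Incomplete data and finite mixtures}
\label{incomplete}

\subsection{Preamble}

Now suppose that $S_1, \ldots, S_n$ are the sufficient statistics of
complete data, and that only $Y$ is observed. The conditional
distribution of $Y$ given $S_1, \ldots, S_n$ is free of $\theta$, and
the likelihood is $L_Y(\theta) = E_\nu\{L(\theta) \mid Y\}$. We
maximize
\begin{equation}
  \label{obs}
  \log L_Y(\theta) + a \log D(\theta) \, ,
\end{equation}
where $D$ is any continuous function with
$0 \le D(\theta) \le |I(\theta)|$. One choice is $D = |I|$. Another is
$D = |J/n|$, with $J(\theta)$ the Fisher information in $Y$, which
gives the Jeffreys prior of the observed model. That choice is allowed
because $nI - J$ is positive semi-definite.

\subsection{Finiteness}

\begin{theorem}
  \label{latent}
  Suppose that $\|\bar S\|$ is bounded by a finite function of $Y$,
  which is automatic if $K$ is bounded. If $a \ge 1/2$ and $D$ is not
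  identically zero on $\Theta_M$, then almost surely the maximizers of
  (\ref{obs}) over $\Theta_M$ form a non-empty compact set.
\end{theorem}

The main application is to the mixture density
\begin{equation}
  \label{mixture}
  f_\theta(y) = \sum_{j = 1}^k w_j \exp\{\gamma_j^\top T(y) - A_0(\gamma_j)\}
\end{equation}
with respect to a probability measure $\nu_0$. The components belong
to a regular $q$-dimensional exponential family with information
$I_0(\gamma)$. Let $\delta_j$ indicate that $y$ comes from component
$j$. The complete-data statistic is
$S = \{\delta_2, \ldots, \delta_k, \delta_1 T(y), \ldots, \delta_k
T(y)\}$, and $\nu$ is its distribution when the weights are equal and
all $\gamma_j$ are zero. Then $d = k(q + 1) - 1$,
$\|S\| \le 1 + \|T(y)\|$ and
\[
  |I(\theta)| = \prod_{j = 1}^k w_j^{q + 1} |I_0(\gamma_j)| \, .
\]
The map from $\theta$ to $\{\log(w_j/w_1), \gamma_j\}$ has unit
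Jacobian, so the penalty can be computed in either parameterization.

Theorem~\ref{latent} applies to (\ref{mixture}). If $T$ is bounded, as
in von Mises--Fisher or Bingham mixtures, the parameter is
unrestricted. For normal mixtures, $\Theta_M$ amounts to an upper
bound on the sixth moments of the mixture, and the weights and
variances may be arbitrarily small.

\subsection{Rate of convergence}

The likelihood of a normal mixture is unbounded at every sample size
\citep{kw}. Penalties that restore consistency have been constructed
family by family: see \citet{cri}, \citet{ctz} and \citet{ct} for
normal components, and \citet{ng} for von Mises--Fisher components.
The next theorem shows that the Jeffreys penalty serves for every
component family. Write
$H^2(\theta) = \int (f_\theta^{1/2} - f_{\theta_0}^{1/2})^2 d\nu_0$.

\begin{theorem}
  \label{rate}
  Let $y_1, \ldots, y_n$ be independent with density $f_{\theta_0}$ as
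  in (\ref{mixture}), where $\theta_0 \in \Theta_M$ and
  $D(\theta_0) > 0$. Let $a \ge 1/2$, and let $\tilde\theta$ maximize
  (\ref{obs}) over $\Theta_M$. For every $t > 0$, with probability at
  least $1 - 2e^{-t} - \pr\{1 + \max_i \|T(y_i)\| > M\}$,
  \[
    n H^2(\tilde\theta) \le 21 (d + 1) \log(5 k n^2) + 2a \log\{M^{2d}/D(\theta_0)\} + 14 t \, .
  \]
\end{theorem}

Taking $M = n$ makes the last probability vanish in the limit, and
gives $H^2(\tilde\theta) = O_p(n^{-1} \log n)$. For $D = |I|$ the
condition $D(\theta_0) > 0$ always holds, even if some components
coincide. The proof combines Theorem~\ref{volume} with three known
devices: averaging with the true density \citep{vdg}, the bounded
transform of the likelihood ratio used by \citet{bb}, and
symmetrization with a quadratic offset \citep{lrs}.

\section{Illustrations}

Let $\nu$ be uniform on the unit sphere in $\R^q$ $(q \ge 2)$, so that
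(\ref{family}) is the von Mises--Fisher family. For one observation
$s$ and $\theta = Rs$, the likelihood is of order $R^{(q - 1)/2}$ as
$R \to \infty$. The information has $q - 1$ eigenvalues of order
$R^{-1}$ and one of order $R^{-2}$ \citep[Chapter~9]{mj}. The
penalized likelihood is therefore unbounded exactly when
\begin{equation}
  \label{sphere}
  a < \frac{q - 1}{2(q + 1)} \, .
\end{equation}
This threshold is $1/6$ on the circle of Example~\ref{season} and
$1/4$ on the ordinary sphere, and it tends to $1/2$ as $q$ grows. In a
von Mises--Fisher mixture with $k \ge 2$ and $D = |I|$, one component
can collapse onto one observation while the others are held fixed.
Under (\ref{sphere}), criterion (\ref{obs}) is then unbounded for
every $n$. So even within this standard model no power below $1/2$
works in all dimensions.

The family in Theorem~\ref{main}\,ii) reaches $1/2$ in three
dimensions. It puts most of its mass on one circle, and very small
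masses on a sequence of larger circles stacked above it. Along a
suitable sequence of parameters, the distribution concentrates on a
short arc of the first circle and on matching arcs of two of the
others. The likelihood grows like $R^{1/2}$, as on a single circle.
The three arcs stay apart, however, so only the tangential variance is
very small, and $|I|$ is nearly of order $R^{-1}$.

\section{Concluding remarks}

On a finite sample space every positive power of the Jeffreys prior
gives finite estimates, which hides the special role of $a = 1/2$.
That role appears as soon as the likelihood can be unbounded, whether
because the sample space is continuous, because non-events accumulate,
or because data are incomplete.

The results concern global maximizers. They do not assert uniqueness,
and they do not say that a given iteration finds a global maximizer.
The constants in Corollary~\ref{region} and Theorem~\ref{rate} have
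not been optimized. For $d = 2$ and $n = 1$, expression
(\ref{sphere}) and Theorem~\ref{main} place the critical power between
$1/6$ and $1/2$, and we have not determined its value.

\section*{Supplementary material}

\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Proofs}

Theorem~\ref{volume} is proved first, because the other results depend
on it.

\subsection{Proof of Theorem~\ref{volume} and Corollary~\ref{region}}

The constraints on $\xi$ are convex, so $G$ is convex. A point of $G$
can be written as
\begin{equation}
  \label{comb}
  m = (1 - E_\theta \xi)\, s + E_\theta(\xi \bar S') \, ,
\end{equation}
with $0 \le E_\theta \xi \le 1/2$. This is a convex combination of $s$
and a weighted mean of $\bar S'$, so $m \in K$.

Let $\Sigma = I(\theta)/n$ be the covariance matrix of $\bar S'$. For
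$\|v\| \le 1/2$ put
$\zeta = v^\top \Sigma^{-1/2}(\bar S' - E_\theta \bar S')$. The
positive and negative parts of $\zeta$ are both admissible choices of
$\xi$. Hence $G - G$ contains
$E_\theta\{\zeta(\bar S' - s)\} = \Sigma^{1/2} v$, and so it contains
an ellipsoid of volume $2^{-d} \omega_d |\Sigma|^{1/2}$. The
inequality of \citet{rs} states that
$\vol(G - G) \le \binom{2d}{d} \vol(G)$ for convex bodies in $\R^d$.
Since $\binom{2d}{d} \le 4^d$, the bound on $\vol(G)$ follows.

Now let $m$ be an interior point of $G$, given by $\xi$. Then $m$ is
interior to $K$. Put $u = \theta(m) - \theta$ and
$U = n u^\top(\bar S' - s)$, and for $0 \le t \le 1$ define
\[
  \kappa(t) = \log E_\theta (e^{tU}) = \log L(\theta; s) - \log L(\theta + tu; s) \, .
\]
The function $\kappa$ is continuous and convex, with $\kappa(0) = 0$.
We must show that $\kappa(1) \le 1$. Because $\theta(m)$ maximizes
$L(\cdot\,; m)$, we have $A(\theta + u) - A(\theta) \le u^\top m$.
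Hence, with $U_+ = \max(U, 0)$,
\begin{equation}
  \label{kap}
  \kappa(1) \le n u^\top(m - s) = E_\theta(\xi U) \le \tfrac{1}{2} \{E_\theta(U_+^2)\}^{1/2} \, .
\end{equation}
Suppose that $\kappa(1) > 1$. Then $\kappa(t) = 1$ for some
$t \in (0, 1)$, and convexity gives $\kappa(1) \ge 1/t$. On the other
hand, $w_+^2 \le e^w$ for all real $w$, so
$t^2 E_\theta(U_+^2) \le e^{\kappa(t)} = e$. Then (\ref{kap}) gives
$\kappa(1) \le e^{1/2}/(2t) < 1/t$, which is a contradiction.

Integration over the interior of $G$ gives (\ref{key}). For
Corollary~\ref{region}, enlarge $G$ to the interior of $K$, and use
$E_{\theta_0}[L\{\theta(m)\}/L(\theta_0)] = 1$ and Tonelli's theorem.
The coverage follows from Markov's inequality, and the region is
convex because $\log L$ is concave. \qed

\medskip

For $\theta \in \Theta_M$ we have $E_\theta\|\bar S'\|^2 \le M^2$ and
$|I(\theta)| \le M^{2d}$. By (\ref{comb}), $G(\theta, s)$ then lies in
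the ball of radius $\|s\| + M$ about the origin. So (\ref{key}) also
gives, for every $\rho > 0$,
\begin{equation}
  \label{local}
  E_\nu \left[ 1\{\|\bar S\| \le \rho\} \sup_{\theta \in \Theta_M} L(\theta)\, |I(\theta)|^{1/2} \right] \le e\, \{8(\rho + M)\}^d\, n^{d/2} \, .
\end{equation}

\subsection{Proof of Theorem~\ref{main}\,i)}

\begin{lemma}
  \label{compact}
  For every $\epsilon > 0$, the set
  $\{\theta \in \Theta_M : |I(\theta)| \ge \epsilon\}$ is compact.
\end{lemma}

\begin{proof}
  Take a sequence $\theta_j$ in the set. By the bound on third
  moments, a subsequence of $P_{\theta_j}$ converges weakly to a
  distribution $Q$ on $K$, and the means and covariance matrices
  converge to those of $Q$. The covariance matrix of $Q$ has
  determinant at least $\epsilon$. So the mean $m$ of $Q$ is interior
  to $K$, since otherwise $Q$ would be concentrated on a supporting
  hyperplane. By continuity of $\theta(\cdot)$, the subsequence
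  converges to $\theta(m)$. This point belongs to the set, because
  $|I(\theta)|$ and $E_\theta\|S_1\|^3$ are continuous on $\Theta$.
\end{proof}

\begin{lemma}
  \label{decay}
  Let $Z_\epsilon$ be the supremum of $L(\theta) |I(\theta)|^{1/2}$
  over those $\theta \in \Theta_M$ with $|I(\theta)| \le \epsilon$,
  and let it be zero if there are none. Almost surely, for every $M$,
  $Z_\epsilon \to 0$ as $\epsilon \to 0$.
\end{lemma}

\begin{proof}
  Since $E_\nu L\{\theta(m)\} = 1$, Tonelli's theorem shows that
  almost surely $m \mapsto L\{\theta(m)\}$ is integrable on every
  bounded subset of the interior of $K$. Fix such a sample. For
  $\theta \in \Theta_M$, choose a subset $G'$ of the interior of
  $G(\theta, \bar S)$ whose volume is exactly
  $8^{-d} \omega_d n^{-d/2} |I(\theta)|^{1/2}$. By
  Theorem~\ref{volume}, inequality (\ref{key}) holds with $G'$ in
  place of $G$. All the sets $G'$ lie in the ball of radius
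  $\|\bar S\| + M$. By absolute continuity of the integral, the
  right-hand side of (\ref{key}) tends to zero, uniformly, as
  $|I(\theta)| \to 0$.
\end{proof}

There is a constant $C$ with $\phi(t) \le C t^{1/2}$ for
$0 < t \le M^{2d}$. By Lemma~\ref{decay}, for small enough $\epsilon$
the penalized likelihood on
$\{\theta \in \Theta_M : |I(\theta)| \le \epsilon\}$ is less than its
value at some fixed point of $\Theta_M$. The penalized likelihood is
continuous, so Lemma~\ref{compact} completes the proof. \qed

\subsection{Proof of Theorem~\ref{main}\,ii) and Corollary~\ref{power}}

Let $B(R) = (2\pi)^{-1} \int_{-\pi}^\pi e^{R \cos u} du$ and
$g = B'/B$. Under the von Mises density proportional to
$e^{R \cos u}$, the mean of $\cos u$ is $g(R)$. It is increasing in
$R$, and $g_1 = g(1) > 0$. Integration by parts shows that the mean of
$\sin^2 u$ is $g(R)/R$. The inequality $\cos u \le 1 - 2u^2/\pi^2$
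gives $B(R) \le e^R R^{-1/2}$. Finally,
$\log\{B(2R)/B(R)\} \ge g_1 R$ for $R \ge 1$.

\emph{The family.} Put $c_1 = 3$. Given $c_k$, choose $R_k \ge 1$ so
that
\[
  c_{k + 1} = \tfrac{1}{2}\left[ c_k + \log\{B(2R_k)/B(R_k)\} \right] \, , \qquad t_k = g_1^3\, 4^{-k - 8}/R_k
\]
satisfy $c_{k + 1} \ge 4 c_k$ and $\phi(t_k) \ge 4^k t_k^{1/2}$. The
first condition holds for all large $R_k$. The second holds for some
arbitrarily large $R_k$, by the hypothesis on $\phi$.

Let $U_0$ be uniform on the circle
$\Gamma_0 = \{(\cos u, \sin u, 0)\}$. For $j \ge 1$, let $U_j$ be
uniform on $\Gamma_j = \{(2\cos u, 2\sin u, 2^{-j})\}$. Define $\nu$
to be the probability measure proportional to
$U_0 + \sum_{j \ge 1} e^{-c_j} U_j$. Its support is bounded and lies
in no hyperplane. Since $c_j \ge 3 \cdot 4^{j - 1}$, we have
$\nu(\Gamma_0) > 0.95$ and $\sum_j e^{-c_j/2} < 1$.

We show that the penalized likelihood for one observation
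$s \in \Gamma_0$ is unbounded. The measure $\nu$ is invariant under
rotations about the third axis, so we may take $s = (1, 0, 0)^\top$.
Put
\[
  \theta_k = (R_k, 0, -T_k)^\top \, , \qquad T_k = 2^{k + 1}(c_{k + 1} - c_k) \, .
\]

\emph{The likelihood at $\theta_k$.} After multiplication by
$\exp(\theta_k^\top \cdot)$, the measure $U_0$ has mass $B(R_k)$. The
measure $e^{-c_j} U_j$ has mass $B(R_k) e^{\Delta_j}$, where
\[
  \Delta_j = 2c_{k + 1} - c_k - 2^{-j} T_k - c_j \, .
\]
Direct substitution gives $\Delta_k = \Delta_{k + 1} = 0$. For
$j \ge k + 2$, we have $\Delta_j \le 2c_{k + 1} - c_j \le -c_j/2$. For
$j < k$, we have $\Delta_j \le 3c_k - 2c_{k + 1} - c_j \le -c_j$. The
total mass is therefore at most $4B(R_k)$. Hence each of $\Gamma_0$,
$\Gamma_k$ and $\Gamma_{k + 1}$ has probability at least $1/4$ under
$P_{\theta_k}$, and
\begin{equation}
  \label{lik}
  L(\theta_k; s) \ge \frac{e^{R_k}}{4 B(R_k)} \ge \tfrac{1}{4} R_k^{1/2} \, .
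\end{equation}

\emph{The information at $\theta_k$.} By symmetry, the second
coordinate has mean zero and is uncorrelated with the other two. The
contribution of $\Gamma_0$ shows that its variance is at least
$g_1/(4R_k)$.

The covariance matrix of the first and third coordinates is at least
that of their conditional mean given the circle. If that conditional
mean takes the value $m_j$ with probability $p_j$, then its covariance
matrix has the same determinant as
$\sum_j p_j (1, m_j^\top)^\top (1, m_j^\top)$. Keep only the terms
$j = 0, k, k + 1$, for which $m_j^\top$ is
\[
  \{g(R_k), 0\} \, , \qquad \{2g(2R_k), 2^{-k}\} \, , \qquad \{2g(2R_k), 2^{-k - 1}\} \, .
\]
The determinant is then at least
$4^{-3} [\{2g(2R_k) - g(R_k)\} 2^{-k - 1}]^2 \ge g_1^2\, 4^{-k - 4}$.
Hence $|I(\theta_k)| \ge 64\, t_k$. By (\ref{lik}) and the
monotonicity of $\phi$,
\begin{equation}
  \label{blow}
  L(\theta_k; s)\, \phi(|I(\theta_k)|) \ge L(\theta_k; s)\, \phi(t_k) \ge g_1^{3/2}\, 2^{k - 10} \to \infty \, .
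\end{equation}

\emph{General $n$.} Let $\nu'$ be the distribution on $\R^4$ of
$(\varepsilon S, \varepsilon)$, where $S \sim \nu$ and $\varepsilon$
is an independent Bernoulli variable with mean $1/2$. At the parameter
$\theta' = \{\theta, -A(\theta)\}$ the cumulant function of $\nu'$ is
zero, $\varepsilon$ still has mean $1/2$, and $S \sim P_\theta$ given
$\varepsilon = 1$. By the Schur complement formula, the information at
$\theta'$ has determinant $2^{-5} |I(\theta)|$, which exceeds $t_k$
when $\theta = \theta_k$. With positive probability, $n - 1$
observations are zero and the other is $(s, 1)$ with $s \in \Gamma_0$.
The likelihood at $\theta'$ is then $\exp\{\theta^\top s - A(\theta)\}$,
and the last two inequalities in (\ref{blow}) apply again.

\emph{Corollary~\ref{power}.} For $a \ge 1/2$ apply part i) to
$\phi(t) = t^a$. For the converse, apply part ii) to the increasing
function $\phi(t) = t^{1/2} \log(e^2 + 1/t)$. For each $a < 1/2$, the
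ratio $t^a/\phi(t)$ is bounded away from zero on bounded intervals,
and $|I(\theta)|$ is bounded because $K$ is bounded. \qed

\subsection{Proof of Theorem~\ref{rarethm}}

We condition on the covariates. Statements about large $n$ hold for
almost every covariate sequence, and the constants do not depend on
that sequence. Write $\tilde\pi_i$ for the fitted probabilities, and
put $s = \sum_i y_i x_i$, $\mu = \sum_i \tilde\pi_i x_i$ and
$\tau = \sum_i \tilde\pi_i$. Setting the gradient of the penalized
log-likelihood to zero gives
\begin{equation}
  \label{score}
  s = \mu + a \sum_{i = 1}^n h_i (2\tilde\pi_i - 1) x_i \, ,
\end{equation}
where the leverages $h_i$ lie in $[0, 1]$ and sum to $p$. The first
coordinate of (\ref{score}) gives $\tau \le N + ap$. It also gives
$\tau \ge ap/2$ if $\tau \le 1/4$, since then every $\tilde\pi_i$ is
at most $1/4$. So, for every $a > 0$,
\begin{equation}
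  \label{tau}
  \min(1/4, ap/2) \le \tau \le N + ap \, .
\end{equation}
It follows that, for large $n$, bounds on $N$ and $\|\tilde\gamma\|$
imply a bound on $|\tilde b|$.

\medskip

\emph{Part i).} Since $N = O_p(1)$, it is enough to bound
$\|\tilde\gamma\|$ on the event $N \le N_0$, for fixed $N_0$. Put
$\tau_0 = N_0 + ap$. Let $K_F$ be the closed convex hull of the
support of $F$, with diameter $\Delta$, and let
$\mathcal{C} = \{(t, tz) : t \ge 0, z \in K_F\}$. For a unit vector
$u \in \R^q$, define a linear function on $\R^p$ by
\[
  \ell_u(t, w) = t \max_{z \in K_F} u^\top z - u^\top w \, .
\]
It is non-negative on $\mathcal{C}$, and $\ell_u(x_i) \le \Delta$.

Fix $\epsilon > 0$. The $F$-probability of
$\{z : \ell_u(1, z) < \epsilon\}$ is positive and lower semicontinuous
in $u$, so it has a positive minimum over $u$, say $2c$. By the
Glivenko--Cantelli theorem for half-spaces, for large $n$ each of
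these sets contains at least $cn$ of the $z_i$.

\emph{Step 1: a large slope puts $\mu$ and $s$ near the boundary of
  $\mathcal{C}$.} Suppose that $N \le N_0$ and
$\|\tilde\gamma\| \ge R$, and let
$u = \tilde\gamma/\|\tilde\gamma\|$. By (\ref{tau}), some $j$ with
$\ell_u(x_j) < \epsilon$ has $\tilde\pi_j \le \tau_0/(cn)$. For large
$n$ its fitted odds are at most $2\tau_0/(cn)$. Comparing linear
predictors, every $i$ with $\ell_u(x_i) \ge 2\epsilon$ has
$\tilde\pi_i \le 2\tau_0 e^{-R\epsilon}/(cn)$. Hence
\[
  \ell_u(\mu) \le 2\epsilon\tau_0 + 2\Delta\tau_0 e^{-R\epsilon}/c \le 3\epsilon\tau_0
\]
for a suitable $R = R(\epsilon)$. Since
$h_i(2\tilde\pi_i - 1) \le \tilde\pi_i$, equation (\ref{score}) gives
$\ell_u(s) \le (1 + a)\, \ell_u(\mu)$.

\emph{Step 2: the set $G$ lies in a fixed set of small volume.} Apply
Theorem~\ref{volume} to the logistic model, regarded as one
observation from a $p$-dimensional family, and let
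$G = G(\tilde\beta, s)$. Let $\ell$ be linear with
$0 \le \ell(x_i) \le \bar\ell$ for all $i$. Under the fitted model,
$\ell(\sum_i y_i' x_i)$ has second moment at most
$\ell(\mu)^2 + \bar\ell\, \ell(\mu)$, where the $y_i'$ are fresh
responses. By (\ref{comb}), every $m \in G$ therefore satisfies
\[
  \ell(m) \le \ell(s) + \ell(\mu) + \{\bar\ell\, \ell(\mu)\}^{1/2} \, .
\]
Taking $\ell$ to be the first coordinate, and then $\ell = \ell_u$,
shows that $G$ is contained in
\[
  \mathcal{B}_\epsilon = \Big\{ m \in \mathcal{C} \; : \; m_1 \le N_0 + \tau_0 + \tau_0^{1/2}, \ \min_{\|v\| = 1} \ell_v(m) \le 3(2 + a)\epsilon\tau_0 + (3\Delta\epsilon\tau_0)^{1/2} \Big\} \, .
\]
This set is bounded, and it depends neither on the data nor on $n$. As
$\epsilon \downarrow 0$ it decreases to a subset of the boundary of
the convex cone $\mathcal{C}$. So $\vol(\mathcal{B}_\epsilon) \to 0$.

\emph{Step 3: the probability bound.} Write
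$\mathcal{I}(\beta) = X^\top W(\beta) X$. By (\ref{tau}),
$|\mathcal{I}(\tilde\beta)|$ is bounded on $N \le N_0$, while
$|\mathcal{I}(\beta_0)|$ has a positive limit. Since $\tilde\beta$ is
a maximizer and $a \ge 1/2$,
\[
  \frac{L(\tilde\beta)}{L(\beta_0)}\, |\mathcal{I}(\tilde\beta)|^{1/2} \ge \frac{|\mathcal{I}(\beta_0)|^a}{|\mathcal{I}(\tilde\beta)|^{a - 1/2}} \ge c_0 > 0
\]
for large $n$, with $c_0$ free of $\epsilon$. By (\ref{key}) and
Step~2, on the event considered in Step~1 the left-hand side is at
most $C_p \int L\{\beta(m)\}/L(\beta_0)\, dm$. Here the integral is
over those $m \in \mathcal{B}_\epsilon$ that are mean values of the
model, and $\beta(m)$ is the corresponding parameter. The integral has
expectation at most $\vol(\mathcal{B}_\epsilon)$. Markov's inequality
gives
\[
  \limsup_{n \to \infty}\, \pr\{N \le N_0, \ \|\tilde\gamma\| \ge R(\epsilon)\} \le C_p \vol(\mathcal{B}_\epsilon)/c_0 \, .
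\]
By Fatou's lemma the same bound holds without conditioning on the
covariates. Let $\epsilon \to 0$.

\medskip

\emph{Part ii).} Let $F$ be the three-dimensional measure from
Corollary~\ref{power}. Consider the event that $N = 1$ and the
covariate $z_*$ of the single event lies on $\Gamma_0$. Its
probability tends to $\lambda e^{-\lambda} F(\Gamma_0)$.

Fix $R$. On this event, by (\ref{tau}), $\|\tilde\gamma\| \le R$ would
place $\tilde\beta$ in a fixed compact set. On that set the limit in
(\ref{limit}) is bounded above by a constant $C$, uniformly in $z_*$.
Now take $\Lambda = 1$, and take $\gamma$ to be $\theta_k$ rotated
towards $z_*$. By (\ref{blow}) and the proof of
Corollary~\ref{power}, we can fix $k$, independently of $z_*$, so that
the limit in (\ref{limit}) exceeds $C + 1$ at this point. These points
also lie in a fixed compact set, and the convergence in (\ref{limit})
is uniform on compact sets. So for large $n$ the event implies
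$\|\tilde\gamma\| > R$. \qed

\subsection{Proof of Theorem~\ref{latent}}

Use a regular conditional distribution of $\bar S$ given $Y$ to define
$L_Y$. That distribution has bounded support, so $L_Y$ is positive and
continuous. Let $\rho(Y)$ be the bound on $\|\bar S\|$. By
(\ref{local}), the variable $Z_1 1\{\rho(Y) \le \rho\}$ is integrable
for every $\rho$. By Lemma~\ref{decay} and dominated convergence for
conditional expectations, $E_\nu(Z_\epsilon \mid Y) \to 0$ almost
surely as $\epsilon \downarrow 0$. For all $\theta \in \Theta_M$ with
$|I(\theta)| \le \epsilon \le 1$,
\[
  L_Y(\theta) D(\theta)^a \le L_Y(\theta) |I(\theta)|^{1/2} \le E_\nu(Z_\epsilon \mid Y) \, .
\]
The continuous function $L_Y D^a$ is positive somewhere on $\Theta_M$,
and Lemma~\ref{compact} completes the proof. \qed

\subsection{Proof of Theorem~\ref{rate}}

Let $\mathcal{E}$ be the event $1 + \max_i \|T(y_i)\| \le M$. Define
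\[
  r_\theta = f_\theta/f_{\theta_0} \, , \qquad
  \psi_\theta = \frac{1 - r_\theta^{1/2}}{1 + r_\theta^{1/2}} \in (-1, 1) \, , \qquad
  \chi_\pm(\psi) = 2\psi \pm \tfrac{2}{3}\psi^2 \, .
\]

\emph{Step 1: the estimate makes
  $\sum_i \chi_+\{\psi_{\tilde\theta}(y_i)\}$ small.} Let $B$ be a
subset of $\{1, \ldots, n\}$. The product
$\prod_{i \in B} f_\theta(y_i)$ is the conditional expectation, under
$\nu$, of the complete-data likelihood of the observations in $B$. On
$\mathcal{E}$, their average statistic has norm at most $M$. Changing
measure and applying (\ref{local}) with $\rho = M$ gives
\[
  E_{\theta_0}\Big\{ 1_\mathcal{E} \sup_{\theta \in \Theta_M} |I(\theta)|^{1/2} \prod_{i \in B} r_\theta(y_i) \Big\} \le e\, (16M)^d n^{d/2} \, .
\]
For empty $B$ this holds because $|I(\theta)| \le M^{2d}$. Average
over all $2^n$ subsets, and use
$D^a \le M^{d(2a - 1)} |I|^{1/2}$, to obtain
\begin{equation}
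  \label{avg}
  E_{\theta_0}\Big\{ 1_\mathcal{E} \sup_{\theta \in \Theta_M} D(\theta)^a \prod_{i = 1}^n \frac{1 + r_\theta(y_i)}{2} \Big\} \le e\, 16^d M^{2ad} n^{d/2} \, .
\end{equation}
The estimate satisfies
$D(\tilde\theta)^a \prod_i r_{\tilde\theta}(y_i) \ge D(\theta_0)^a$.
So the supremum in (\ref{avg}) is at least
$D(\theta_0)^a \prod_i \{1 + 1/r_{\tilde\theta}(y_i)\}/2$. Moreover,
\[
  \log\{(1 + 1/r_\theta)/2\} = \log(1 + \psi_\theta^2) - 2\log(1 - \psi_\theta) \ge \chi_+(\psi_\theta) \, ,
\]
because $\log(1 + x) \ge 2x/3$ on $[0, 1]$. By Markov's inequality, on
$\mathcal{E}$ and outside an event of probability $e^{-t}$,
\begin{equation}
  \label{step1}
  \sum_{i = 1}^n \chi_+\{\psi_{\tilde\theta}(y_i)\} \le 1 + d\log(16 n^{1/2}) + a\log\{M^{2d}/D(\theta_0)\} + t \, .
\end{equation}

\emph{Step 2: the mean of $\chi_-$ controls $H^2$.} Put
$\sigma = (f_{\theta_0}^{1/2} + f_\theta^{1/2})^2$ and
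$\psi = \psi_\theta$. Then $f_{\theta_0} = \sigma(1 + \psi)^2/4$,
$\int \sigma\psi\, d\nu_0 = 0$ and
$\int \sigma\psi^2 d\nu_0 = H^2(\theta)$. Therefore
\begin{equation}
  \label{step2}
  E_{\theta_0} \chi_-(\psi) = \int \sigma\psi^2 \left\{ 1 + \frac{\psi}{2} - \frac{(1 + \psi)^2}{6} \right\} d\nu_0 \ge \tfrac{1}{2} H^2(\theta) \, .
\end{equation}
The last step holds because the factor in braces is concave, with
values $1/2$ and $5/6$ at $\psi = -1$ and $\psi = 1$.

\emph{Step 3: a finite net on any $2n$ points.} Write
$r_\theta = \sum_j \eta_j^2$, where
$\eta_j^2 = \exp(b_j + \gamma_j^\top T)/f_{\theta_0}$ and
$b_j = \log w_j - A_0(\gamma_j)$. Put
$\psi_j = (1 - \eta_j)/(1 + \eta_j)$ and $\eta = r_\theta^{1/2}$. As a
function of $(\psi_1, \ldots, \psi_k) \in (-1, 1)^k$, the value
$\psi_\theta$ has partial derivatives
$\{(1 + \eta_j)/(1 + \eta)\}^2 \eta_j/\eta$, which lie in $[0, 1]$.

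Cut $(-1, 1)$ into $2kn$ intervals of length $1/(kn)$, and fix $2n$
sample points. Put two parameters in the same class if their values of
$\psi_j$ fall in the same interval, for every $j$ and at every one of
the points. Within a class, $\psi_\theta$ varies by at most $1/n$ at
each point. For each $j$, the intervals are determined by the position
of $(b_j, \gamma_j) \in \R^{q + 1}$ relative to fewer than $4kn^2$
half-spaces. A collection of $h$ half-spaces in $\R^{q + 1}$ produces
at most $(h + 1)^{q + 1}$ membership patterns. So there are at most
$\mathcal{N} = (5kn^2)^{d + 1}$ classes.

\emph{Step 4: symmetrization.} Let
\[
  Z = \sup_{\theta \in \Theta} \Big[ \tfrac{1}{2} n H^2(\theta) - \sum_{i = 1}^n \chi_+\{\psi_\theta(y_i)\} \Big] \, .
\]
Take an independent sample $y_1', \ldots, y_n'$ from $f_{\theta_0}$,
and independent random signs $\varepsilon_i$. Write $\alpha_i$ and
$\alpha_i'$ for $\psi_\theta(y_i)$ and $\psi_\theta(y_i')$. By
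(\ref{step2}), Jensen's inequality and the exchangeability of $y_i$
and $y_i'$,
\[
  E(e^{Z/6}) \le E \exp\Big[ \sup_\theta \sum_{i = 1}^n \Big\{ \tfrac{1}{3}\varepsilon_i(\alpha_i' - \alpha_i) - \tfrac{1}{9}(\alpha_i^2 + \alpha_i'^2) \Big\} \Big] \, .
\]
Condition on both samples. For fixed $\theta$, the exponential of the
sum has expectation at most one, because
\[
  \cosh\{(\alpha_i' - \alpha_i)/3\} \le \exp\{(\alpha_i' - \alpha_i)^2/18\} \le \exp\{(\alpha_i^2 + \alpha_i'^2)/9\} \, .
\]
The sum has partial derivatives at most $5/9$ in absolute value in
each of its $2n$ arguments, so it varies by at most $10/9$ within a
class. Hence $E(e^{Z/6}) \le \mathcal{N} e^{10/9}$. Outside an event
of probability $e^{-t}$, we therefore have
$Z \le 6\log\mathcal{N} + 20/3 + 6t$.

Adding this bound to (\ref{step1}) and doubling gives
\[
  n H^2(\tilde\theta) \le 12(d + 1)\log(5kn^2) + 2d\log(16 n^{1/2}) + 16 + 2a\log\{M^{2d}/D(\theta_0)\} + 14t \, .
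\]
The second and third terms on the right are at most
$4(d + 1)\log(5kn^2)$ and $5(d + 1)\log(5kn^2)$, respectively. This
proves the theorem. \qed

\end{document}
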